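# One near-optimal integrand for all norms: representing random variables by adapted Lebesgue–Bochner integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lü, Yong and Zhang proved that every $L^p$ Brownian functional is the time integral of an adapted process that is $L^1$ in time. We construct one explicit integrand that is optimal, up to constants, in all the spaces $L^p(\Omega;L^r(0,1))$, $0<p<\infty$, $1\le r\le\infty$, simultaneously. The same holds for every Orlicz norm in time and for almost sure integrability. The Banach space and the filtration are arbitrary, and no moments are assumed. This determines the range of the integral operator on all these spaces. We identify exactly the mixed Lebesgue norms that cannot be added to the result, and we answer two questions of Lü, Yong and Zhang.

## 1. Introduction

Let $(\Omega,\mathcal F,P)$ be a complete probability space with a filtration $(\mathcal F_t)_{0\le t\le1}$, where $\mathcal F_0$ contains the null sets. Let $(X,|\cdot|)$ be a Banach space. For $X$-valued maps, "measurable" means strongly measurable.

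A *representor* of an $X$-valued random variable $\xi$ is a progressively measurable process $v$ such that
$$\int_0^1|v_t|\,dt<\infty\quad\text{and}\quad\int_0^1v_t\,dt=\xi\qquad\text{a.s.}$$
A representor can exist only if $\xi$ is measurable for $\mathcal F_{1-}=\sigma(\bigcup_{t<1}\mathcal F_t)$. We assume this throughout. In a Brownian filtration, $\mathcal F_{1-}=\mathcal F_1$.

Write $\|\cdot\|_p$ for the (quasi)norm of $L^p(\Omega)$, put $1/r'=1-1/r$, and set
$$\|v\|_{L^p_\omega L^r_t}=\big\|\,\|v\|_{L^r(0,1)}\big\|_p,\qquad \|v\|_{L^r_tL^p_\omega}=\big\|\,t\mapsto\|v_t\|_p\big\|_{L^r(0,1)}.$$
For $n\ge0$ let $t_n=1-2^{-n}$, $I_n=(t_n,t_{n+1}]$ and $\mathcal G_n=\mathcal F_{t_n}$. Conditional probability and expectation given $\mathcal G_n$ are denoted by $P_n$ and $E_n$.

### 1.1 Known results

**Time exponent 1.** The main theorem of Lü, Yong and Zhang [1, Theorem 3.1] concerns the Brownian filtration. If $X^*$ has the Radon–Nikodým property and $1\le p<\infty$, then every $\xi\in L^p$ has a representor in $L^1_tL^p_\omega\subset L^p_\omega L^1_t$. The representor is obtained by duality, separately for each $p$.

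They also show that the statement fails for $L^r_tL^p_\omega$ when $r>1$ and $1<p<\infty$. They conjecture that it fails in both scales for all $r>1$ and $1\le p\le\infty$ [1, Theorem 3.2, Remark 3.3]. See [2] for applications to controllability.

The hypothesis on $X^*$ can be removed by an elementary argument, for which we claim no novelty:

> **(T)** Let $1\le p\le\infty$, and let $\xi$ be an $L^p$-limit of $\mathcal G_n$-measurable variables $\xi_n\in L^p$. For $p<\infty$, every $\xi\in L^p$ is such a limit. Choose a subsequence with $\sum_k\|\xi_{n_k}-\xi_{n_{k-1}}\|_p<\infty$, where $\xi_{n_0}:=0$. Move from $\xi_{n_{k-1}}$ to $\xi_{n_k}$ at constant velocity during $I_{n_k}$. This velocity is a representor in $L^1_tL^p_\omega$.

**Time exponent 2.** For real $\xi\in L^2$ and $M_t=E[\xi\mid\mathcal F_t]$, a representor in $L^2_\omega L^2_t$ exists if and only if $\int_0^1(1-t)^{-1}\,dE[M_t^2]<\infty$. See Bank, Soner and Voß [3] and Biagini and Žitković [4]. Dokuchaev [5] minimized weighted quadratic norms.

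When all local martingales are continuous, [4, Theorem 3.1] also treats almost sure square integrability. Such a representor exists if and only if $\xi$ closes a local martingale $M$, under some equivalent measure, with $\int_0^1(1-t)^{-1}d\langle M\rangle_t<\infty$ a.s. The authors note that they could not identify a canonical representor in this case.

**Other exponents.** Yong gave sufficient conditions for Itô integrals; see [1, Theorem 1.3]. I know of no earlier characterization for general $(p,r)$, and of no result on simultaneous optimality.

### 1.2 The integrand

Let $\mu_n$ be a regular conditional law of $\xi$ given $\mathcal G_n$. It is carried by a fixed separable closed subspace $X_0\subset X$. For $x\in X$ put
$$q_n(x)=\min\{a\ge0:\ \mu_n(\{z:|z-x|>a\})\le1/3\}.$$
A *centre* is a $\mathcal G_n$-measurable variable $m_n$ with $q_n(m_n)\le3q_n(x)$ for all $x\in X$. Centres always exist, and for $X=\mathbb R$ every conditional median is one (Section 2).

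Fix centres $m_n$, put $x_{-1}=m_{-1}=0$, and define
$$x_n=\begin{cases}m_n&\text{if }|m_n-x_{n-1}|>6q_n(m_n),\\ x_{n-1}&\text{otherwise,}\end{cases}\qquad u_t=2^{n+1}(x_n-x_{n-1})\quad(t\in I_n).\tag{1}$$
Thus we move to the current centre only when its distance is large compared with the remaining uncertainty. The process $u$ is predictable, and its definition involves no exponent. Put
$$e_n=|\xi-m_{n-1}|\qquad(n\ge0).$$

A *Young function* is a convex, left-continuous map $\Phi:[0,\infty)\to[0,\infty]$ with $\Phi(0)=0$ that is neither identically $0$ nor identically $\infty$ on $(0,\infty)$. The function $\phi(x)=\Phi(x)/x$ is nondecreasing. The pathwise Orlicz norm
$$\|v\|_\Phi=\inf\Big\{\lambda>0:\int_0^1\Phi(|v_t|/\lambda)\,dt\le1\Big\}$$
is a random variable with values in $[0,\infty]$.

For a sequence $f=(f_n)_{n\ge0}$ in $[0,\infty)$, with $\sup\emptyset=0$, put
$$J(f)=\int_0^\infty\sup\{\phi(2^na):f_n>a\}\,da,\qquad [f]_\Phi=\inf\{\lambda>0:J(f/\lambda)\le1\}.$$
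The space $L^r$ corresponds to $\Phi(x)=x^r$, or to $\Phi=\infty\cdot1_{(1,\infty)}$ if $r=\infty$. In these cases
$$[f]_{L^1}=\sup_nf_n,\qquad [f]_{L^r}\asymp_r\big\|(2^{n/r'}f_n)_n\big\|_{\ell^r}\quad(1<r\le\infty),\tag{2}$$
where $\asymp_r$ means equivalence with constants depending only on $r$. For $r=1$ and $r=\infty$ this is immediate. For $1<r<\infty$, replacing the supremum in $J$ by a sum changes $J$ by a factor of at most $(1-2^{1-r})^{-1}$, and gives $r^{-1}\sum_n2^{n(r-1)}f_n^r$.

### 1.3 New results

For $[0,\infty]$-valued random variables, write $Y\precsim Z$ if both of the following hold:

- $Y<\infty$ a.s. on the event $\{Z<\infty\}$;
- $\|Y\|_p\le C_p\|Z\|_p$ for all $0<p<\infty$, where $C_p$ depends **only on $p$**.

This relation is transitive.

**Theorem 1.** *Let the Banach space and the filtration be arbitrary, and let $\xi$ be $\mathcal F_{1-}$-measurable. Then the process $u$ in (1) is a representor of $\xi$, and $\int_0^1|u_t|\,dt\precsim|\xi|$. For every representor $v$ of $\xi$ and every Young function $\Phi$:*

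**(a)** $\ \|u\|_\Phi\precsim[e]_\Phi\precsim\|v\|_\Phi$.

**(b)** $\ E\int_0^1\Phi(|u_t|/1408)\,dt\le E\int_0^1\Phi(|v_t|)\,dt$.

**(c)** *For $1\le p\le\infty$ and $1<r\le\infty$,*
$$\|u\|_{L^r_tL^p_\omega}\le264\,\big\|(2^{n/r'}\|e_n\|_p)_n\big\|_{\ell^r}\le C_r\|v\|_{L^r_tL^p_\omega}.$$

Together with (2), this determines the ranges of the integral operator. Infima below run over all representors of $\xi$.

**Corollary 2.** *For $0<p<\infty$ and every Young function,*
$$\inf_v\big\|\,\|v\|_\Phi\big\|_p\asymp_p\big\|[e]_\Phi\big\|_p .$$
*A representor with $\|v\|_\Phi<\infty$ a.s. exists if and only if $[e]_\Phi<\infty$ a.s. In particular, for $1<r\le\infty$:*

| $\xi$ has a representor | if and only if |
|---|---|
| with paths in $L^r(0,1)$ a.s. | $(2^{n/r'}e_n)\in\ell^r$ a.s. |
| in $L^p_\omega L^r_t$, $0<p<\infty$ | $(2^{n/r'}e_n)\in L^p(\Omega;\ell^r)$ |
| in $L^r_tL^p_\omega$, $1\le p\le\infty$ | $(2^{n/r'}e_n)\in\ell^r(L^p(\Omega))$ |

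*In each case $u$ is such a representor.*

Even for $r=2$, the first row goes beyond [4]. It needs no continuity of martingales and no search over equivalent measures, and it supplies an explicit representor.

For Itô integrals, the criterion can be read directly from the integrand.

**Theorem 3.** *Let the filtration be generated by a real Brownian motion $W$. Let $H$ be a separable Hilbert space, let $1<p,r<\infty$, and let $\zeta\in L^p_\omega L^2_t$ be progressive and $H$-valued. For $\xi=\int_0^1\zeta\,dW$,*
$$\inf_v\|v\|_{L^p_\omega L^r_t}\asymp_{p,r}\Big\|\Big(\sum_{n\ge0}2^{n(r-1)}\Big(\int_{I_n}|\zeta_t|^2dt\Big)^{r/2}\Big)^{1/r}\Big\|_p .$$

The case $p=r=2$ recovers the criterion of [3, 4].

Among the spaces $L^p_\omega L^r_t$ and $L^r_tL^p_\omega$ with $p,r\in[1,\infty]$, Theorem 1 gives optimality in all except
$$L^1_tL^p_\omega\quad(1<p\le\infty)\qquad\text{and}\qquad L^\infty_\omega L^r_t\quad(1\le r<\infty).\tag{3}$$
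No construction can add any one of these.

**Theorem 4.** *In the Brownian filtration, let $\mathcal E$ be any space in (3). There is a real $\xi$ that has a representor in $\mathcal E$ and a representor in $L^1_\omega L^\infty_t$, but none in their intersection.*

Section 7 proves the conjecture of [1, Remark 3.3] and answers the question in [1] on Hölder continuity in the horizon. We do not characterize the range on $L^\infty_\omega L^r_t$ for $r<\infty$, and we do not optimize constants.

**Sources of the method.** We use the good-$\lambda$ technique of Burkholder and Gundy (see [6]). Replacing means by medians goes back to John and Strömberg (see [7]). Updating an approximation only after a large change is familiar from stopping-time constructions in harmonic analysis, such as [8]. We do not use the duality lemma of [1], which was corrected in its erratum.

## 2. Centres and jumps

We repeatedly use Doob's inequality in the form
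$$P_k\big(P_i(A)\ge c\text{ for some }i\ge k\big)\le P_k(A)/c.\tag{4}$$

The closed ball $B(x,q_n(x))$ has $\mu_n$-mass at least $2/3$, so any two such balls meet. Hence
$$|q_n(x)-q_n(y)|\le|x-y|\le q_n(x)+q_n(y),\tag{5}$$
where the first inequality follows from inclusion of balls. If $y$ is $\mathcal G_n$-measurable, then so is $q_n(y)$, and
$$\{q_n(y)>a\}=\{P_n(|\xi-y|>a)>1/3\}\quad\text{a.s.}\tag{6}$$

**Existence of centres.** Let $(z_j)$ be dense in $X_0$, and let $\rho=\inf_jq_n(z_j)$. Every ball $B(x,q_n(x))$ meets $X_0$, so (5) gives $\rho\le2q_n(x)$ for all $x\in X$.

On $\{\rho>0\}$, let $m_n$ be the first $z_j$ with $q_n(z_j)\le3\rho/2$. On $\{\rho=0\}$, take for each $k$ the first $z_j$ with $q_n(z_j)\le1/k$. By (5) these points converge to a point $m_n$ with $q_n(m_n)=0$. This defines a centre.

If $X=\mathbb R$, a median $m$ of $\mu_n$ lies in every closed interval of mass at least $2/3$. Thus $q_n(m)\le2q_n(x)$ for all $x$, and conditional medians are centres.

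**Convergence.** By (1), $|x_n-m_n|\le6q_n(m_n)$. With (5), this gives
$$|m_n-y|\le4q_n(y),\qquad|x_n-y|\le22q_n(y)\qquad(y\in X).\tag{7}$$
Lévy's zero–one law and (6) give $\limsup_nq_n(z_j)\le|\xi-z_j|$ a.s. for each $j$. Therefore $\limsup_n|x_n-\xi|\le23\inf_j|\xi-z_j|=0$, that is,
$$x_n\to\xi\quad\text{a.s.}\tag{8}$$

The next lemma is the reason for the threshold in (1). Put
$$d_n=|x_n-x_{n-1}|,\qquad F_n=\{d_i\le d_n/2\text{ for all }i>n\}.$$

**Lemma 5.** *On $\{d_n>0\}$ we have $P_n(F_n)\ge1/2$.*

*Proof.* On $\{d_n>0\}$ we have $x_n=m_n$ and $s:=q_n(x_n)<d_n/6$. The event $A=\{|\xi-x_n|>s\}$ satisfies $P_n(A)\le1/3$. By (4), with conditional probability at least $1/2$,
$$\mu_i(B(x_n,s))>1/3\quad\text{for all }i\ge n.$$
On this event we show by induction that $D_i:=|x_i-x_n|\le3s/2$ for all $i\ge n$.

We have $D_n=0$, and $D_i=D_{i-1}$ if $d_i=0$. If $i>n$ and $d_i>0$, the ball $B(x_i,q_i(x_i))$ has radius less than $d_i/6$ and $\mu_i$-mass at least $2/3$. It therefore meets $B(x_n,s)$, and
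$$D_i\le s+d_i/6\le s+(D_i+3s/2)/6.$$
This gives $D_i\le3s/2$. Consequently $d_i\le3s<d_n/2$ for all $i>n$. ∎

## 3. Two general lemmas

Fix $\Phi$. Besides $J$, we use
$$S(f)=\sum_{n\ge0}2^{-n-1}\Phi(2^{n+1}f_n),\qquad\text{so that}\qquad S(d/\lambda)=\int_0^1\Phi(|u_t|/\lambda)\,dt.$$
Both $M=S$ and $M=J$ have the following properties:

1. $M$ is monotone, and $M(f^k)\uparrow M(f)$ if $f^k\uparrow f$ termwise.
2. $M(f\vee g)\le M(f)+M(g)$.
3. $M(f/c)\le M(f)/c$ for $c\ge1$.
4. If $f$ has finite support, then $M(f/\lambda)<\infty$ for some $\lambda$.

For $J$, property 3 follows by the substitution $a\mapsto a/c$ and the monotonicity of $\phi$. The other assertions follow directly from the definitions.

Let $N(f)=\inf\{\lambda>0:M(f/\lambda)\le1\}$. By property 1, for $\lambda>0$ we have $N(f)\le\lambda$ if and only if $M(f/\lambda)\le1$. The gauge $N$ is monotone, homogeneous, continuous along increasing sequences, and finite on sequences of finite support. Properties 2 and 3 give
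$$N(f\vee g)\le N(f)+N(g).$$

**Lemma 6.** *Let $M\in\{S,J\}$. Let $f$ be a $(\mathcal G_n)$-adapted sequence in $[0,\infty)$, and let $Z$ be an $\mathcal F_{1-}$-measurable variable in $[0,\infty]$. For $\lambda>0$ and $k\ge0$ put*
$$G_n^\lambda=\big\{P_i(Z>\lambda)\le1/6\text{ for each }i\in\{n-1,n\},\ i\ge0\big\},\qquad f^{\lambda,k}_n=f_n1_{G^\lambda_n}1_{\{n\ge k\}}.$$
*If $E_kM(f^{\lambda,k}/\lambda)\le7$ a.s. for all $\lambda$ and $k$, then $N(f)\precsim Z$.*

*Proof.* Put $Y=N(f)$. The hypothesis and property 3 give $N(f^{\lambda,0})<\infty$ a.s. On $\{Z\le\lambda\}$ we have $P_n(Z>\lambda)\to0$ a.s., so $f$ and $f^{\lambda,0}$ differ in only finitely many terms. Letting $\lambda$ run through the integers, we get $Y<\infty$ a.s. on $\{Z<\infty\}$.

Now let $s>0$, $0<\delta<1$ and $\lambda=\delta s$. The stopping time
$$\sigma=\min\{k:N(f1_{[0,k]})>s\}$$
satisfies $\{\sigma<\infty\}=\{Y>s\}$. By (4), the event $G=\bigcap_nG_n^\lambda$ satisfies $P(G^c)\le6P(Z>\lambda)$.

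On $G\cap\{Y>2s,\ \sigma=k\}$ we have $N(f1_{[0,k-1]})\le s$, and hence $N(f^{\lambda,k})>s$. Thus $M(f^{\lambda,k}/s)>1$, and property 3 gives $M(f^{\lambda,k}/\lambda)>1/\delta$. By the conditional Markov inequality, this event has probability at most $7\delta P(\sigma=k)$. Summing over $k$,
$$P(Y>2s)\le7\delta P(Y>s)+6P(Z>\delta s).$$
Integrating against $ps^{p-1}ds$ over $(0,L)$ yields
$$2^{-p}E(Y\wedge L)^p\le7\delta\,E(Y\wedge L)^p+6\delta^{-p}EZ^p.$$
Take $\delta=2^{-p}/14$, absorb the first term on the right, and let $L\to\infty$. ∎

The second lemma is deterministic. Put $t_{-1}=0$.

**Lemma 7.** *Let $0\le g\in L^1(0,1)$, and suppose $0\le f_n\le\int_{t_{n-1}}^1g$ for all $n\ge0$. Then $J(f/8)\le\frac14\int_0^1\Phi(g)$. Consequently $[f]_\Phi\le8\|g\|_\Phi$.*

*Proof.* The sets $T_j=\{t:2^j<\int_t^1g<2^{j+1}\}$, $j\in\mathbb Z$, are disjoint intervals, possibly empty.

Suppose $2^{j-2}\le a<2^{j-1}$ and $f_n>8a$. Then $\int_{t_{n-1}}^1g>2^{j+1}$. Hence $T_j\subset(t_{n-1},1)$, $|T_j|\le2^{1-n}$ and $\int_{T_j}g=2^j$. By Jensen's inequality,
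$$\int_{T_j}\Phi(g)\ge2^j\phi(2^j/|T_j|)\ge2^j\phi(2^{n+j-1})\ge2^j\phi(2^na).$$
So on $[2^{j-2},2^{j-1})$ the integrand of $J(f/8)$ is at most $2^{-j}\int_{T_j}\Phi(g)$. Integrate and sum over $j$. The last assertion follows by scaling. ∎

## 4. Proof of Theorem 1

### Step 1: the cost of $u$ is controlled by $J(d)$

We claim that
$$\|u\|_\Phi\precsim[d]_\Phi,\qquad E\,S\big(d/(4\lambda)\big)\le E\,J(d/\lambda)\quad(\lambda>0).\tag{9}$$

Put $d'_n=d_n1_{F_n}$. By the definition of $F_n$, the intervals $(d_n/2,d_n)$ with $d_n'>0$ are pairwise disjoint. On such an interval, the integrand of $J(d)$ is at least $\phi(2^{n-1}d_n)$. Hence
$$J(d)\ge\sum_n2^{-n}\Phi(2^{n-1}d'_n)=2S(d'/4).$$
The same argument applied to $d/\lambda$ gives, pathwise,
$$S\big(d'/(4\lambda)\big)\le\tfrac12J(d/\lambda).\tag{10}$$

The $n$th term of $S(d/(4\lambda))$ is $\mathcal G_n$-measurable and vanishes if $d_n=0$. Lemma 5 therefore gives $E\,S(d/(4\lambda))\le2E\,S(d'/(4\lambda))$. With (10), this proves the second claim in (9).

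For the first claim, apply Lemma 6 with $M=S$, $f=d/4$ and $Z=[d]_\Phi$. Let $\Gamma=\{Z\le\lambda\}$. On $G_n^\lambda\cap\{d_n>0\}$ we have $P_n(F_n\cap\Gamma)\ge\frac12-\frac16=\frac13$. Conditioning each term with $n\ge k$ on $\mathcal G_n$ gives
$$E_kS(f^{\lambda,k}/\lambda)\le3E_k\big[1_\Gamma S(d'/(4\lambda))\big]\le\tfrac32 .$$
The last inequality uses (10) and the fact that $J(d/\lambda)\le1$ on $\Gamma$. Lemma 6 now proves (9).

### Step 2: comparison with an arbitrary adapted sequence

Let $(y_n)_{n\ge0}$ be any $(\mathcal G_n)$-adapted sequence in $X$, and let $y_{-1}=0$. Put
$$\varepsilon_n=|\xi-y_{n-1}|,\qquad b_n=\max\{q_i(y_{n-1}):i\in\{n-1,n\},\ i\ge0\}.$$
The sequence $b$ is adapted, and (7) gives
$$d_n\le44b_n,\qquad e_n\le\varepsilon_n+4b_n.\tag{11}$$
We claim that, for $1\le p\le\infty$ and $\lambda>0$,
$$\|b_n\|_p\le3\|\varepsilon_n\|_p,\qquad E\,J(b/\lambda)\le3E\,J(\varepsilon/\lambda),\qquad[b]_\Phi\precsim[\varepsilon]_\Phi.\tag{12}$$

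*First claim.* By (6) and (4), $P(b_n>a)\le3P(\varepsilon_n>a)$ for all $a>0$. This implies the claim.

*Second claim.* For $a>0$ put
$$H_a=\sup\{\phi(2^na):\varepsilon_n>\lambda a\},\qquad K_a=\sup\{\phi(2^na):b_n>\lambda a\}.$$
Suppose $K_a>s>0$. Then some $n$ satisfies $\phi(2^na)>s$ and $b_n>\lambda a$. By (6), there is $i\in\{n-1,n\}$ with $P_i(\varepsilon_n>\lambda a)>1/3$, and hence $P_i(H_a>s)>1/3$. By (4),
$$P(K_a>s)\le3P(H_a>s).$$
Integrate in $s$ and $a$.

*Third claim.* We verify the hypothesis of Lemma 6 for $M=J$, $f=b$ and $Z=[\varepsilon]_\Phi$. Let
$$\Gamma=\{Z\le\lambda\},\qquad K'_a=\sup\{\phi(2^na):b_n^{\lambda,k+1}>\lambda a\}.$$
If $K'_a>s$, the preceding argument produces $i\ge k$ with both $P_i(H_a>s)>1/3$ and $P_i(\Gamma^c)\le1/6$. Thus $P_i(1_\Gamma H_a>s)>1/6$. By (4),
$$P_k(K'_a>s)\le6P_k(1_\Gamma H_a>s).$$
Integrate over an arbitrary event of $\mathcal G_k$, and then in $s$ and $a$. This gives
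$$E_kJ(b^{\lambda,k+1}/\lambda)\le6E_k\big[1_\Gamma J(\varepsilon/\lambda)\big]\le6.\tag{13}$$

It remains to treat the single term $n=k$. Let $c>0$ be rational. If $G_k^\lambda\cap\{b_k>c\}$ has positive probability, then by (6) so does $\Gamma\cap\{\varepsilon_k>c\}$. In that case the deterministic sequence $c1_{\{k\}}$ satisfies $J(c1_{\{k\}}/\lambda)\le1$, by monotonicity. Letting $c\uparrow b_k$, we obtain
$$J(b_k1_{\{k\}}/\lambda)\le1\quad\text{a.s. on }G^\lambda_k.$$
With (13) and property 2, this gives $E_kJ(b^{\lambda,k}/\lambda)\le7$. Lemma 6 completes the proof of (12).

By (11), $e\le5(\varepsilon\vee b)$, so $[e]_\Phi\le5[\varepsilon]_\Phi+5[b]_\Phi$. Combining (9), (11) and (12), we obtain for **every** adapted sequence $y$
$$\|u\|_\Phi\precsim[\varepsilon]_\Phi,\qquad[e]_\Phi\precsim[\varepsilon]_\Phi,\tag{14}$$
$$\|d_n\|_p\le132\|\varepsilon_n\|_p,\qquad\|e_n\|_p\le13\|\varepsilon_n\|_p\qquad(1\le p\le\infty).\tag{15}$$

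### Step 3: three choices of $y$

**Take $y_n=0$ and $\Phi(x)=x$.** Then $[\varepsilon]_\Phi=|\xi|$, so (14) gives $\int_0^1|u_t|\,dt\precsim|\xi|$. In particular $u$ has integrable paths. By (8), $\int_0^1u_t\,dt=\lim_n x_n=\xi$. Thus $u$ is a representor.

**Take $y_n=m_n$.** Then $\varepsilon=e$, and (14) gives the first half of (a). Since
$$\|u\|_{L^r_tL^p_\omega}=\big\|(2^{(n+1)/r'}\|d_n\|_p)_n\big\|_{\ell^r},$$
(15) gives the first half of (c).

**Take $y_n=\int_0^{t_n}v_t\,dt$.** Then $\varepsilon_n\le\int_{t_{n-1}}^1|v_t|\,dt$. Lemma 7 and (14) give the second half of (a).

By (9), (11), (12) and Lemma 7,
$$E\,S(d/1408)\le E\,J(d/352)\le E\,J(b/8)\le3E\,J(\varepsilon/8)\le\tfrac34E\int_0^1\Phi(|v_t|)\,dt.$$
This proves (b).

Finally, suppose $v\in L^r_tL^p_\omega$. By (15) and Minkowski's inequality, $\|e_n\|_p\le13\int_{t_{n-1}}^1\|v_t\|_p\,dt$. Lemma 7 with $g(t)=13\|v_t\|_p$, followed by (2), gives the second half of (c). ∎

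## 5. Proof of Theorem 3

We use two known inequalities, valid for $1<p,r<\infty$.

- **Stein's inequality.** For any discrete filtration, $\|(E_nf_n)\|_{L^p(\ell^r)}\le C_{p,r}\|(f_n)\|_{L^p(\ell^r)}$. This follows from Doob's inequality, which gives the case $r=\infty$, by duality and interpolation; see [9, Chapter IV].
- **The Itô isomorphism** of [10] in the UMD space $\ell^r(H)$. For progressive $H$-valued processes $\zeta_n$,
$$\Big\|\Big(\int_0^1\zeta_n\,dW\Big)_n\Big\|_{L^p(\ell^r(H))}\asymp_{p,r}\big\|(\|\zeta_n\|_{L^2(0,1;H)})_n\big\|_{L^p(\ell^r)}.$$

Put $\Delta_n=\int_{I_n}\zeta\,dW$ and $A=\|(2^{n/r'}|\Delta_n|)_n\|_{L^p(\ell^r)}$. By the Itô isomorphism, $A$ is equivalent to the right-hand side in Theorem 3.

If $A<\infty$, the process $\sum_n2^{n+2}\Delta_n1_{I_{n+1}}$ is a representor of norm $4^{1/r'}A$.

Conversely, let $v\in L^p_\omega L^r_t$ be a representor, and put $R_n=\int_{t_n}^1|v_t|\,dt$. Then
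$$\Delta_n=(E_{n+1}-E_n)\xi=(E_{n+1}-E_n)\int_{t_n}^1v_t\,dt,$$
so $|\Delta_n|\le E_{n+1}R_n+E_nR_n$. Stein's inequality, Lemma 7 and (2) give
$$A\le C_{p,r}\|(2^{n/r'}R_n)_n\|_{L^p(\ell^r)}\le C'_{p,r}\|v\|_{L^p_\omega L^r_t}.\qquad∎$$

## 6. Proof of Theorem 4

Put $s_k=t_{k^2}$, and let $\eta_k$ be the sign of the Brownian increment over $I_{k^2}$. It is symmetric, independent of $\mathcal F_{s_k}$, and $\mathcal G_{k^2+1}$-measurable. For a representor $v$, write $V_k=\int_0^{s_k}v_t\,dt$.

### Case 1: $\mathcal E=L^1_tL^p_\omega$ with $1<p\le\infty$

For $k\ge1$ let $\pi_k=(2^{-k^2}/k)^{p'}$ and $a_k=\pi_k^{-1/p}/k$. Since $\sum_k\pi_k<1$, there are disjoint events $A_k\in\mathcal G_1$ with $P(A_k)=\pi_k$. Put
$$\xi=\sum_{k\ge1}a_k1_{A_k}\eta_k.$$
The terms have disjoint supports and $L^p$-norms $1/k$, so the series converges in $L^p$. By (T), $\xi$ has a representor in $\mathcal E$. The representor $\sum_k2^{k^2+2}a_k1_{A_k}\eta_k1_{I_{k^2+1}}$ has $L^1_\omega L^\infty_t$-norm $4\sum_k k^{-2}<\infty$.

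Let $v$ be any representor with $K=\|v\|_{L^1_\omega L^\infty_t}<\infty$. Since $E[1_{A_k}\eta_kV_k]=0$,
$$\pi_ka_k=E\Big[1_{A_k}\eta_k\int_{s_k}^1v_t\,dt\Big]\le\pi_k^{1/p'}\int_{s_k}^{s_{k+1}}\|v_t\|_p\,dt+2^{-(k+1)^2}K.$$
Dividing by $\pi_k^{1/p'}$ gives
$$\int_{s_k}^{s_{k+1}}\|v_t\|_p\,dt\ge\frac1k-Kk\,2^{-2k-1}.$$
The sum over $k$ diverges, so $v\notin\mathcal E$.

### Case 2: $\mathcal E=L^\infty_\omega L^r_t$ with $1\le r<\infty$

For $k\ge1$ choose an event $B_k$, determined by the Brownian increment over $I_{k^2}$, with $P(B_k^c)=2^{-2k/r}$. Let $\tau$ be the first $k$ for which $B_k$ occurs. Then
$$P(\tau\ge k)=2^{-k(k-1)/r}.$$
Put $c_0=0$, $c_k=(-1)^k2^{-k^2/r'}$ for $k\ge1$, and $\xi=c_\tau$.

One representor moves from $0$ to $c_k$ at constant velocity during $I_{k^2+1}$, on the event $\{\tau=k\}$. Its pathwise $L^r$-norm is at most $4$.

Another moves from $c_{k-1}$ to $c_k$ during $I_{(k-1)^2+1}$, on the event $\{\tau\ge k\}$. Its speed there is at most $8\cdot2^{(k-1)^2/r}$. So its $L^1_\omega L^\infty_t$-norm is at most $8\sum_k2^{-(k-1)/r}<\infty$.

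Let $v$ be any representor with $K=\|v\|_{L^1_\omega L^\infty_t}<\infty$. Then $E[\,|V_k-c_k|\,;\tau=k]\le2^{-k^2}K$. The family $B_k,B_{k+1},\dots$ is independent of $\mathcal F_{s_k}$, and $\{\tau\ge k\}\in\mathcal F_{s_k}$. Hence, for $l\ge k$,
$$E\big[\,|V_k-c_k|\ \big|\ \tau\ge l\big]=E\big[\,|V_k-c_k|\ \big|\ \tau=k\big]\le\frac{K\,2^{-k/r}}{1-2^{-2/r}}\,|c_k|.$$
This is at most $|c_k|/2$ for $k\ge k_0$, where $k_0$ does not depend on $l$. Since the $c_k$ alternate in sign,
$$E\big[\,|V_{k+1}-V_k|\ \big|\ \tau\ge l\big]\ge|c_k|/2\qquad(k_0\le k<l).$$
By Hölder's inequality, $|V_{k+1}-V_k|\le|c_k|\big(\int_{s_k}^{s_{k+1}}|v_t|^rdt\big)^{1/r}$. Jensen's inequality and summation over $k$ give
$$E\Big[\int_0^1|v_t|^r\,dt\ \Big|\ \tau\ge l\Big]\ge2^{-r}(l-k_0).$$
As $l$ is arbitrary, $v\notin\mathcal E$. ∎

## 7. Two questions of Lü, Yong and Zhang

The first result proves the conjecture in [1, Remark 3.3(3)] in a stronger, pathwise form. One example serves for all exponents and both scales.

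**Proposition 8.** *In the Brownian filtration, for any $X\ne\{0\}$, there is a bounded $\xi$ such that every representor almost surely lies outside $\bigcup_{r>1}L^r(0,1;X)$.*

*Proof.* Multiplying by a unit vector and applying a norming functional reduces the claim to $X=\mathbb R$. With the notation of Section 6, let $\xi=\sum_{k\ge1}3^{-k}\eta_k$, and let $v$ be a representor.

The variable $w_k=\sum_{j<k}3^{-j}\eta_j-V_k$ is $\mathcal F_{s_k}$-measurable. So the event $\{w_k\eta_k\ge0\}\in\mathcal F_{s_{k+1}}$ has conditional probability at least $1/2$ given $\mathcal F_{s_k}$. By the conditional Borel–Cantelli lemma, it almost surely occurs for infinitely many $k$. For each such $k$ and every $r>1$,
$$\tfrac12\,3^{-k}\le|\xi-V_k|\le2^{-k^2/r'}\|v\|_{L^r(0,1)}.$$
Hence $\|v\|_{L^r(0,1)}=\infty$ for all $r>1$. ∎

After their Problem (C), the authors of [1] ask whether representors of $\int_0^s\zeta\,dW$ can be chosen Hölder continuous in $s$. Their Theorem 4.1 gives continuity in $L^1_tL^p_\omega$. In that norm, the exact answer is as follows.

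**Proposition 9.** *Let $1\le p<\infty$ and $0<\alpha<1$. For $0\le s\le1$ let $\xi_s\in L^p(\mathcal F_s;X)$, with $\xi_0=0$. The following are equivalent.*

1. *The map $s\mapsto\xi_s$ is $\alpha$-Hölder in $L^p$.*
2. *There are progressive processes $w(\cdot,s)$, vanishing after time $s$, such that $\int_0^sw(t,s)\,dt=\xi_s$ and $s\mapsto w(\cdot,s)$ is $\alpha$-Hölder in $L^1_tL^p_\omega$.*

*Proof.* Minkowski's inequality shows that 2 implies 1.

Assume 1, and set $\xi_s=0$ for $s<0$. With $h_n=2^{-n}$, define in $L^p$
$$\xi^n(s)=h_n^{-1}\int_{s-2h_n}^{s-h_n}\xi_a\,da,\qquad g_n=\xi^n-\xi^{n-1}\quad(n\ge1).$$
Then $\xi^0=0$ on $[0,1]$ and $\|\xi^n(s)-\xi_s\|_p\le Ch_n^\alpha$. The derivative of $\xi^n$ is $h_n^{-1}(\xi_{s-h_n}-\xi_{s-2h_n})$. Consequently
$$\sum_{n\ge1}g_n(s)=\xi_s,\qquad\|g_n(s)\|_p\le Ch_n^\alpha,\qquad\|g_n(s)-g_n(s')\|_p\le Ch_n^{\alpha-1}|s-s'|.$$

The variable $g_n(s)$ vanishes if $s\le h_n$, and is $\mathcal F_{s-h_n}$-measurable otherwise. Hence
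$$w(t,s)=\sum_{n\ge1}h_n^{-1}1_{(s-h_n,s]}(t)\,g_n(s)$$
is progressive, converges in $L^1_tL^p_\omega$, and integrates to $\xi_s$. The kernel $h_n^{-1}1_{(s-h_n,s]}$ is $(2/h_n)$-Lipschitz in $s$ as an element of $L^1$. Therefore
$$\|w(\cdot,s)-w(\cdot,s')\|_{L^1_tL^p_\omega}\le C\sum_n\min\big(h_n^\alpha,\ h_n^{\alpha-1}|s-s'|\big)\le C'|s-s'|^\alpha.\qquad∎$$

For $\xi_s=\int_0^s\zeta\,dW$, the Burkholder–Davis–Gundy inequality shows that the exponent $1/2$ expected in [1] is attained whenever $\zeta$ is bounded. For general $\zeta$, no positive exponent is possible. For example, $\zeta_t^2=1/(t\log^2(e/t))$ gives $\|\xi_s\|_p=c_p(\log(e/s))^{-1/2}$.
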